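\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{THE COSMOLOGICAL CONSTANT OF ALL VACUUM TZITZEICA SPACETIMES IN FOUR DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boskoff and Capozziello expressed the cosmological constant of the de Sitter hyperboloid through its Tzitzeica invariant. We consider all Tzitzeica hypersurfaces whose affine metric is a Lorentzian solution of the vacuum Einstein equations. In every dimension $n\geq4$ their formula gives a sharp lower bound for the cosmological constant, and the excess over this bound controls the whole curvature tensor. In the case of equality the hypersurface is, locally on an open dense set, a quadric or an explicit envelope of quadrics. In four dimensions we obtain a classification: the formula always holds, with the single exception of one flat hypersurface. Moreover, the de Sitter hyperboloid is the only geodesically complete four-dimensional solution with positive cosmological constant.
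\end{abstract}

\maketitle

AMSC: 53A15, 53C25, 53C50, 83C15.

\section{INTRODUCTION}

The cosmological constant can be read either as a vacuum energy or as a part of the geometry of spacetime \cite{Weinberg}. In support of the second reading, Boskoff and Capozziello \cite{BC} related it to a quantity preserved by all linear maps of determinant one. For a hypersurface $f$ of the $(n+1)$-dimensional Minkowski space, let $K_f$ be the Gauss--Kronecker curvature and $d_f$ the distance from the origin to the tangent hyperplane. The hypersurface is a \emph{Tzitzeica hypersurface}, or a proper affine hypersphere centred at the origin, if
\begin{equation}\label{tau}
\tau=\left|\frac{K_f}{d_f^{\,n+2}}\right|
\end{equation}
is a nonzero constant. The result of \cite{BC} is that the de Sitter hyperboloid has this property and solves
\begin{equation}\label{einstein}
R_{ij}-\tfrac12Rg_{ij}+\Lambda g_{ij}=0
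\end{equation}
with $\Lambda$ equal to
\begin{equation}\label{LT}
\Lambda_T:=\varepsilon\,\frac{(n-1)(n-2)}{2}\,\tau^{1/(n+1)},
\end{equation}
where $\varepsilon=1$. Here $n$ is the dimension of spacetime and the signature is $(-+\dots+)$. In \cite{BC}, $n$ is the ambient dimension, and the opposite signature reverses the sign of $\Lambda$.

This is a computation on one hypersurface, for which every invariant is a function of the radius. To decide whether $\tau$ really determines $\Lambda$, one has to examine all Tzitzeica hypersurfaces. The metric induced from Minkowski space is not preserved by the group which preserves $\tau$. Each Tzitzeica hypersurface, however, carries an invariant metric $g$, a constant multiple of its Blaschke metric, which equals the induced metric on the de Sitter hyperboloid. It also carries an invariant sign $\varepsilon=\pm1$. When $g$ is Lorentzian we speak of a \emph{Tzitzeica spacetime}, and when \eqref{einstein} holds we call it \emph{vacuum}. Without any assumption of symmetry, we prove the following.

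\begin{enumerate}
\item For $n\geq4$, every vacuum Tzitzeica spacetime has $\Lambda\geq\Lambda_T$. Equality forces constant curvature, and the hypersurfaces which realize it are given by an explicit local formula on an open dense set (Theorems \ref{env}, \ref{bound} and \ref{local}).
\item For $n\geq4$, if $\Lambda=\Lambda_T>0$ and $g$ is geodesically complete, the hypersurface is a linear image of the de Sitter hyperboloid. For $\Lambda=\Lambda_T<0$ there are complete solutions which are not quadrics (Theorem \ref{global}).
\item For $n=4$, either $\Lambda=\Lambda_T$, or $\Lambda=0$ and the hypersurface is locally a linear image of $(x_1^2+x_2^2)x_3x_4x_5=1$ (Theorem \ref{four}).
\end{enumerate}

Some words on earlier work are in order. The invariant \eqref{tau} is interpreted through volumes in \cite{BS}, and Robertson--Walker metrics are realized on affine hypersurfaces in \cite{Chen}. Affine hyperspheres of constant curvature were classified by Vrancken, Li and Simon \cite{VLS} in the definite case. In the indefinite case with nonzero Pick invariant they were classified by Magid and Ryan \cite{MR} for $n=3$, by Kriele and Vrancken \cite{KV} in Lorentzian signature, and by Vrancken \cite{V} in general. The case of zero Pick invariant is studied in \cite{DMV,Li,Sch}, and we claim no priority for our local formula in the cases covered there. These classifications concern metrics of constant curvature, whereas we start from the Einstein equations alone.

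The closest result under the Einstein condition is due to Hu, Li and Vrancken \cite{HLV}: a four-dimensional Einstein affine hypersphere with \emph{definite} metric has constant curvature. The underlying algebraic problem was also solved, for definite metrics and $n\leq4$, by Fox \cite{Fox}. A Lorentzian metric does not allow one to maximize the cubic form on a compact unit sphere. We choose instead the observer for whom the cubic form is smallest. This is the method of minimal vectors \cite{KN,RS}, applied to spacetime tensors in \cite{HOW}; the part of it that we need is proved below.

In Sec.~2 we introduce the invariant metric, and in Sec.~3 we construct two classes of solutions. The lower bound is proved in Sec.~4, and the case of equality is solved in Sec.~5. Sec.~6 contains the classification in four dimensions. Sec.~7 discusses the range of validity of the results.

\section{THE INVARIANT METRIC OF A TZITZEICA HYPERSURFACE}

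Let $M$ be a connected $n$-manifold, $n\geq3$, and let $f:M\to\R^{n+1}$ be a smooth map such that $f,\partial_1f,\dots,\partial_nf$ are linearly independent. The decomposition
\begin{equation}\label{gaussf}
\partial_i\partial_jf=\widetilde\Gamma^k_{ij}\,\partial_kf-h_{ij}f
\end{equation}
defines a connection $\widetilde\nabla$ and a symmetric tensor $h$. Both are unchanged by invertible linear maps of $\R^{n+1}$.

Wherever the induced Minkowski metric $I$ is nondegenerate, the second fundamental form is $\pm d_fh$, and $\det(f,\partial_1f,\dots,\partial_nf)^2=d_f^2|\det I|$. Hence
\begin{equation}\label{tau2}
\tau=\frac{|\det h_{ij}|}{\det(f,\partial_1f,\dots,\partial_nf)^2}.
\end{equation}
We use \eqref{tau2} as the definition of $\tau$ at every point.

\medskip
\noindent\emph{Definition: The hypersurface $f$ is a Tzitzeica spacetime if $\tau$ is a positive constant and $\varepsilon h$ has signature $(-+\dots+)$ for a sign $\varepsilon=\pm1$. We then put}
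\begin{equation}\label{metric}
a=\tau^{-1/(2n+2)},\qquad g=\varepsilon a^2h,\qquad H=\varepsilon/a^2 .
\end{equation}

Thus $h=Hg$ and $\Lambda_T=\frac12(n-1)(n-2)H$. For the de Sitter hyperboloid of radius $a$ one finds $h=I/a^2$ and $\tau=a^{-2n-2}$. So in this case $\varepsilon=1$ and $g=I$, as in \cite{BC}.

Let $\nabla$ be the Levi-Civita connection of $g$, and write
\[
C_XY=\widetilde\nabla_XY-\nabla_XY,\qquad C(X,Y,Z)=g(C_XY,Z),\qquad (X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y .
\]
The integrability conditions of \eqref{gaussf} are the standard equations of an affine hypersphere \cite{NS}. The \emph{cubic form} $C$ is totally symmetric, and
\begin{gather}
D:=\nabla C\ \text{ is totally symmetric},\label{codazzi}\\
R(X,Y)=H\,X\wedge Y-[C_X,C_Y].\label{gauss}
\end{gather}
Comparing the traces of the two connections in \eqref{tau2} gives
\begin{equation}\label{apolar}
\tr C_X=-\tfrac12X(\log\tau)=0 .
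\end{equation}
The cubic form of a quadric vanishes \cite{NS}.

Contracting \eqref{gauss}, we get $\Ric(X,Y)=(n-1)Hg(X,Y)+\tr(C_XC_Y)$. Since \eqref{einstein} means $\Ric=\frac{2\Lambda}{n-2}\,g$, the vacuum equations take the algebraic form
\begin{equation}\label{alg}
\tr(C_XC_Y)=c\,g(X,Y),\qquad c=\frac{2(\Lambda-\Lambda_T)}{n-2}.
\end{equation}
The number $c/(n-1)$ is the Pick invariant. It is a contraction of $C$ with itself in an indefinite metric, so it has no evident sign.

\section{TWO CLASSES OF VACUUM TZITZEICA SPACETIMES}

The first class is classical (see \cite{MR,KV}). Consider the algebra $\mathbb C\oplus\R^{n-1}$, and let $\tr w$ be the real trace of multiplication by $w$. Define $f(w)=e^w$ on the hyperplane $\tr w=0$. Its image is the part of
\begin{equation}\label{flat}
(x_1^2+x_2^2)\,x_3\cdots x_{n+1}=1
\end{equation}
where $x_3,\dots,x_{n+1}>0$. From $\partial_X\partial_Yf=XYf$ we get $h(X,Y)=-\tr(XY)/(n+1)$, so $-h$ is a constant Lorentzian form. Multiplication by $e^w$ has determinant one, so $\tau$ is constant. This is a flat Tzitzeica spacetime with $\varepsilon=-1$ and $\Lambda=0>\Lambda_T$.

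For the second class, write $(p\otimes q)Z=g(q,Z)p$. We call $C$ \emph{null} at a point if there are vectors $\ell\neq0$ and $q$ with
\begin{equation}\label{null}
C_X=g(\ell,X)(\ell\otimes q+q\otimes\ell)+g(q,X)\,\ell\otimes\ell,\qquad g(\ell,\ell)=g(\ell,q)=0.
\end{equation}
Equivalently, $C(Z,Z,Z)=3g(\ell,Z)^2g(q,Z)$. In this case
\begin{equation}\label{prod}
C_XC_Y=g(\ell,X)\,g(\ell,Y)\,g(q,q)\,\ell\otimes\ell .
\end{equation}
Thus the $C_X$ commute and $\tr(C_XC_Y)=0$. A Tzitzeica spacetime with null cubic form therefore has constant curvature $H$ and $\Lambda=\Lambda_T$.

Fix $H=\varepsilon/a^2$. Give $\R^{n+1}$ the standard scalar product $\ip{\cdot}{\cdot}$ with one minus sign if $\varepsilon=1$, and two minus signs if $\varepsilon=-1$. The quadric
\[
\Sigma=\{\xi:\ip{\xi}{\xi}=1/H\}
\]
is the de Sitter or the anti-de Sitter spacetime. Choose smooth curves $\ell(s)$, $m(s)$ in $\R^{n+1}$ and a matrix function $\A(s)$ such that
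\begin{equation}\label{ode}
\ip{\ell}{\ell}=\ip{\ell}{m}=0,\qquad \A'=\A\,(\ell\otimes m+m\otimes\ell),\qquad \det\A=\pm1 .
\end{equation}
Let $\Omega$ be a domain in $\Sigma$, or in its universal cover, carrying a smooth function $s$ with
\begin{equation}\label{s}
\ip{\ell(s(\xi))}{\xi}=0,\qquad \rho:=\ip{\ell'(s(\xi))}{\xi}\neq0 .
\end{equation}

\begin{theorem}\label{env}
The map
\begin{equation}\label{envelope}
f(\xi)=\A(s(\xi))\,\xi,\qquad \xi\in\Omega,
\end{equation}
is a vacuum Tzitzeica spacetime with $\Lambda=\Lambda_T$, and its metric $g$ is the metric of $\Sigma$. Its cubic form is null, and it is nonzero wherever $m\notin\operatorname{span}(\ell,\ell')$.
\end{theorem}

\begin{proof}
Put $L=\ell\otimes\ell$, $\psi=-\ip{m}{\xi}/\rho$ and $F=\A(1+\psi L)$, so that $\det F=\pm1$. By \eqref{s}, $ds(Y)=-\ip{\ell}{Y}/\rho$. Therefore
\[
f=F\xi,\qquad df(Y)=FY .
\]
The vector $p=m+\psi\ell'$ is orthogonal to $\xi$ and to $\ell$. The products of $L$, on either side, with $L$, with $dL$ and with $\ell\otimes m+m\otimes\ell$ vanish. Hence
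\[
\theta:=F^{-1}dF=(\ell\otimes p+p\otimes\ell)\,ds+L\,d\psi .
\]
Differentiating $\ip{p}{\xi}=0$ gives $\rho\,d\psi(Y)=-\ip{p}{Y}-\beta\,ds(Y)$, where $\beta=\ip{m'+\psi\ell''}{\xi}$. So $\theta(Y)$ has the form \eqref{null}, with the tangent vectors $\ell$ and
\[
q=-\frac{p}{\rho}+\frac{\beta}{3\rho^2}\,\ell .
\]
A tangent field $Z$ of $\Sigma$ satisfies $dZ(Y)=\nabla_YZ-H\ip{Y}{Z}\xi$. Consequently
\[
Y\big(df(Z)\big)=df\big(\nabla_YZ+\theta(Y)Z\big)-H\ip{Y}{Z}f .
\]
Thus $h=H\ip{\cdot}{\cdot}$. Since $\det F=\pm1$, the invariant \eqref{tau2} is that of $\Sigma$. It follows that $g=\ip{\cdot}{\cdot}$ and $C_Y=\theta(Y)$. Finally, $q\neq0$ if $m\notin\operatorname{span}(\ell,\ell')$.
\end{proof}

The quadrics $\A(s)\Sigma$ have the equations $\ip{\A^{-1}x}{\A^{-1}x}=1/H$. At $x=\A\xi$, the $s$-derivative of the left side is $-4\ip{\ell}{\xi}\ip{m}{\xi}$. So \eqref{envelope} is a branch of the envelope of these quadrics, and it touches each of them along a null hypersurface.

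\section{THE LOWER BOUND FOR THE COSMOLOGICAL CONSTANT}

We first study \eqref{apolar} and \eqref{alg} at one point. In an orthonormal frame $e_0,\dots,e_{n-1}$, with $e_0$ timelike, put
\[
\alpha=C_{000},\qquad v_i=C_{00i},\qquad S_{ij}=C_{0ij},\qquad (T_i)_{jk}=T_{ijk}=C_{ijk}\qquad(i,j,k\geq1).
\]
Dots and norms of these arrays are Euclidean. Equations \eqref{apolar} and \eqref{alg} read
\begin{gather}
\alpha=\tr S,\qquad v_i=\tr T_i,\label{tr}\\
\alpha^2-2|v|^2+|S|^2=-c,\label{00}\\
\alpha v_i-2(Sv)_i+S\cdot T_i=0,\label{0i}\\
v_iv_j-2(S^2)_{ij}+T_i\cdot T_j=c\,\delta_{ij}.\label{ij}
\end{gather}
The sum of the squares of all the components of $C$ is
\[
\Phi=\alpha^2+3|v|^2+3|S|^2+|T|^2 .
\]
It depends only on the observer $e_0$.

\begin{lemma}\label{dich}
Let $n\geq4$, and let $C$ be a symmetric trace-free cubic form on a Lorentzian vector space which satisfies \eqref{alg}. Then one of the following holds.
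\begin{enumerate}
\item[(a)] $c=0$ and $C$ is null.
\item[(b)] $c>0$, and there is an orthonormal frame in which $\Phi\leq(n+6)c$, the vector $(v_i)$ is a positive multiple of $e_1$, and
\begin{equation}\label{min}
Se_1=0,\qquad \alpha v_i+S\cdot T_i=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\Phi$ as a function on the hyperbolic space of future unit timelike vectors. Put $\ell=(e_0+e_1)/\sqrt2$ and $k=(e_0-e_1)/\sqrt2$, and let $I,J,K\geq2$. Then $\Phi$ is also the sum of the squares of the components in the frame $\ell,k,e_I$. Along the geodesic $e_0\cosh t+e_1\sinh t$, the vectors $\ell,k$ become $e^t\ell,e^{-t}k$. Therefore
\[
\Phi(t)=\sum_{j=-3}^3\Phi_je^{2jt},\qquad \Phi_j\geq0,
\]
and $\Phi$ is convex along every geodesic.

\emph{Suppose that $\Phi$ has no minimum.} Join a fixed $e_0$ to the points of a minimizing sequence, which leaves every compact set. By convexity, $\Phi\leq\Phi(e_0)$ on all but finitely many of these segments. A subsequence of them converges to a ray on which $\Phi$ is bounded. For this ray $\Phi_1=\Phi_2=\Phi_3=0$, that is,
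\[
C(\ell,\ell,\cdot)=0,\qquad C(\ell,e_I,e_J)=0 .
\]
Put $y_I=C(\ell,k,e_I)$ and $(\hat T_I)_{JK}=C_{IJK}$. The $(\ell,k)$ and $(I,J)$ components of \eqref{alg}, together with \eqref{apolar}, give
\[
c=2|y|^2,\qquad 2y_Iy_J+\hat T_I\cdot\hat T_J=c\,\delta_{IJ},\qquad \tr\hat T_I=2y_I .
\]
Contracting the second equation with $y_Iy_J$ gives $\sum y_I\hat T_I=0$. The trace of this matrix is $2|y|^2$, so $y=0$. Hence $c=0$ and $\hat T=0$. The $(k,k)$ component of \eqref{alg} is now
\[
2\,C(k,k,\ell)^2+\sum_{I,J}C(k,e_I,e_J)^2=0 .
\]
Only $C(k,k,k)$ and $C(k,k,e_I)$ can be nonzero. This is case (a).

\emph{Suppose that $\Phi$ has a minimum at $e_0$.} Its derivative under the boost in the plane of $e_0,e_i$ is $12\big(\alpha v_i+2(Sv)_i+S\cdot T_i\big)$, and this must vanish. Comparison with \eqref{0i} gives $Sv=0$ and $\alpha v_i+S\cdot T_i=0$.

If $v=0$, then \eqref{00} and the trace of \eqref{ij} give
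\begin{equation}\label{n3}
|T|^2+(n-3)|S|^2+(n-1)\alpha^2=0 .
\end{equation}
As $n\geq4$, we get $C=0$, which belongs to case (a).

If $v\neq0$, choose $e_1$ in its direction. Then \eqref{min} holds, and \eqref{ij} gives
\begin{equation}\label{11}
c=|v|^2+|T_1|^2>0 .
\end{equation}
By \eqref{00} and \eqref{11}, $\alpha^2+|S|^2=2|v|^2-c\leq c$. The full trace of \eqref{alg} is $nc=-\alpha^2+3|v|^2-3|S|^2+|T|^2$. So $\Phi=nc+2\alpha^2+6|S|^2\leq(n+6)c$.
\end{proof}

The lemma leads to the following theorem.

\begin{theorem}\label{bound}
Every vacuum Tzitzeica spacetime of dimension $n\geq4$ satisfies
\begin{equation}\label{ineq}
\Lambda\geq\Lambda_T .
\end{equation}
Equality holds if and only if $C$ is everywhere null, and if and only if $g$ has constant curvature $H$. Moreover, at each point there is an orthonormal frame in which
\begin{equation}\label{stab}
\Big(\sum_{i,j=0}^{n-1}\big\|R(e_i,e_j)-H\,e_i\wedge e_j\big\|^2\Big)^{1/2}\leq\frac{4(n+6)}{n-2}\,(\Lambda-\Lambda_T),
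\end{equation}
where $\|\cdot\|^2$ is the sum of the squares of the matrix entries.
\end{theorem}

\begin{proof}
By Lemma \ref{dich}, $c\geq0$, which is \eqref{ineq}. If $c=0$, then $C$ is null. If $C$ is null, the curvature is the constant $H$ by \eqref{gauss} and \eqref{prod}. If the curvature is the constant $H$, then $\Lambda=\Lambda_T$. In these cases both sides of \eqref{stab} vanish.

If $c>0$, use the frame of case (b). By \eqref{gauss} and $\|[C_{e_i},C_{e_j}]\|\leq2\|C_{e_i}\|\|C_{e_j}\|$, the left side of \eqref{stab} is at most $2\Phi\leq2(n+6)c$.
\end{proof}

In particular, every polynomial scalar invariant of the Riemann tensor, such as the Kretschmann scalar, is bounded on $M$. In no dimension $n\geq4$ can a vacuum Tzitzeica spacetime have a singularity at which such an invariant diverges.

\section{THE CASE OF EQUALITY}

Throughout this section $n\geq4$ and $\Lambda=\Lambda_T$, so that $C$ has the form \eqref{null} at each point. Let $r$ be the rank of $X\mapsto C_X$. It is $0$ if $q=0$, it is $1$ if $q$ is a nonzero multiple of $\ell$, and it is $2$ otherwise. In the last case $q$ is spacelike. By \eqref{null} and \eqref{prod}, for $r=1,2$ we have
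\begin{equation}\label{power}
(C_X)^r=\chi\,g(\ell,X)^r\,\ell\otimes\ell\quad\text{for all }X,
\end{equation}
with a number $\chi\neq0$ depending on the point. Thus $\ell$ and $q$ can locally be chosen smooth wherever $r$ is constant and positive. Being lower semicontinuous, $r$ is locally constant on an open dense set.

\begin{theorem}\label{local}
Near every point of this open dense set, $f$ is a piece of a quadric or has the form \eqref{envelope}.
\end{theorem}

\begin{proof}
Since $g$ has constant curvature $H$, we identify a small open set of $M$ isometrically with an open set of $\Sigma$. Define matrices $F(\xi)$ by $F\xi=f$ and $FY=df(Y)$ for tangent vectors $Y$. By \eqref{tau2}, $\det F=\pm1$. Differentiating these relations and using \eqref{gaussf}, we find that $F^{-1}dF(Y)$ kills $\xi$ and equals $C_Y$ on the tangent space. So it is given by \eqref{null} on all of $\R^{n+1}$. If $r=0$, then $F$ is constant and $f$ lies in the quadric $F\Sigma$.

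Let $r>0$ and $\lambda=g(\ell,\cdot)$. We claim that
\begin{equation}\label{kundt}
\nabla_Y\ell\in\R\ell\quad\text{whenever }\lambda(Y)=0 .
\end{equation}
View symmetric tensors as polynomials on the tangent space. By \eqref{codazzi}, the cubic $\nabla_YC$ is one quarter of the derivative of the quartic $D$ in the direction $Y$.

If $r=2$, then $C=3\lambda^2\nu$ with $\nu=g(q,\cdot)$ independent of $\lambda$, and
\[
\nabla_YC=6\lambda\nu\,\nabla_Y\lambda+3\lambda^2\,\nabla_Y\nu .
\]
All first derivatives of $D$ are divisible by $\lambda$, so $D$ is divisible by $\lambda^2$. For $\lambda(Y)=0$ it follows that $\lambda^2$ divides $\nabla_YC$. Hence $\lambda$ divides $\nabla_Y\lambda$.

If $r=1$, we rescale $\ell$ so that $C=\lambda^3$. Then $\nabla_YC=3\lambda^2\nabla_Y\lambda$, so $D$ is divisible by $\lambda^3$. For $\lambda(Y)=0$ it follows that $\lambda^3$ divides $\nabla_YC$, and again $\lambda$ divides $\nabla_Y\lambda$. This proves \eqref{kundt}.

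Now regard $\ell$ as a function with values in $\R^{n+1}$. By \eqref{kundt}, $d\ell(Y)=\nabla_Y\ell\in\R\ell$ for $\lambda(Y)=0$. On the other hand, differentiating $\ip{\ell}{\xi}=0$ gives $\ip{d\ell(Y)}{\xi}=-\lambda(Y)$. So the map $\xi\mapsto\R\ell$ into projective space has constant rank one. After rescaling $\ell$ and shrinking the domain, $\ell=\ell(s)$ for a submersion $s$ with connected level sets. Then $\ip{\ell'}{\xi}\,ds=-\lambda$, and \eqref{s} holds.

Let $Y$ be tangent to a level set of $s$, and let $Z\in\R^{n+1}$ be a fixed vector orthogonal to $\ell(s)$. Then
\[
dF(Y)Z=g(q,Y)\ip{\ell}{Z}F\ell=0 .
\]
So the restriction of $F$ to $\ell(s)^\perp$ is constant along the level set. Take a transversal curve $\gamma$ parameterized by $s$, and put $\A(s)=F(\gamma(s))$. Since $\xi\in\ell(s(\xi))^\perp$, we obtain $f(\xi)=F(\xi)\xi=\A(s(\xi))\xi$. By \eqref{null}, equation \eqref{ode} holds with $m=\lambda(\gamma')\,q+\frac12g(q,\gamma')\,\ell$.
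\end{proof}

Locally, then, the de Sitter metric has many realizations, depending on arbitrary functions. Completeness removes this freedom. The proof adapts the classical argument for the completeness of nullity foliations \cite{Ferus}.

\begin{theorem}\label{global}
Let $n\geq4$. A geodesically complete vacuum Tzitzeica spacetime with $\Lambda=\Lambda_T>0$ is mapped diffeomorphically by $f$ onto a linear image of the de Sitter hyperboloid. For each $H<0$ there is a geodesically complete vacuum Tzitzeica spacetime with $\Lambda=\Lambda_T$ which is nowhere a quadric.
\end{theorem}

\begin{proof}
Let $H>0$, and suppose that $C$ is not identically zero. Let $U$ be the open set where the rank takes its maximal value $r\in\{1,2\}$. On $U$ consider the distribution
\[
\mathcal N=\{Y:C_Y=0\}=\{\ell,q\}^\perp .
\]
It has dimension $n-r\geq2$, so it contains spacelike vectors. For sections $Y,Z$ of $\mathcal N$ and any $W$, \eqref{codazzi} gives
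\[
0=(\nabla_WC)(Y,Z,\cdot)=(\nabla_YC)(W,Z,\cdot)=-C(W,\nabla_YZ,\cdot).
\]
Thus $\nabla_YZ\in\mathcal N$. A geodesic tangent to $\mathcal N$ therefore remains tangent to it as long as it stays in $U$.

Let $Y$ be a unit spacelike section of $\mathcal N$ near $x\in U$. Take a curve $x(\sigma)$ with $x(0)=x$ and $x'(0)=W$, and consider the geodesics $\gamma_\sigma(t)=\exp\big(tY(x(\sigma))\big)$. Let $J$ be the resulting Jacobi field along $\gamma=\gamma_0$. As long as $\gamma$ stays in $U$, we have $C_{\partial_t}=0$ for small $\sigma$. By \eqref{codazzi},
\[
\nabla_t(C_J)=\nabla_\sigma(C_{\partial_t})=0 .
\]
Apply this to $r$ vectors $W$ with linearly independent $C_W$. By continuity, the parallel operators $C_J$ would still be independent at a first exit point of $\gamma$ from $U$. That point would then belong to $U$. So $\gamma$ stays in $U$, and $C_J$ is parallel, for all $t\geq0$.

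Choose $W$ with $g(\ell,W)\neq0$, and let $\ell(t)$ be the parallel transport of $\ell$ along $\gamma$. Then $(C_{J(t)})^r$ is a nonzero multiple of $\ell(t)\otimes\ell(t)$. By \eqref{power}, the function $\varphi(t)=g(\ell(t),J(t))$ never vanishes for $t\geq0$. But $g(\ell(t),\gamma')=0$, so the Jacobi equation gives
\[
\varphi''+H\varphi=0 .
\]
Hence $\varphi$ has a zero in $[0,\pi a]$, a contradiction.

Therefore $C=0$, and the matrices $F$ in the proof of Theorem \ref{local} are locally constant. The form $\ip{F^{-1}\cdot}{F^{-1}\cdot}$ is determined by $f$, $g$ and $H$, so it is one constant form for all of $M$. Thus $f$ is a local isometry into a single hyperboloid. A local isometry from a geodesically complete manifold to a connected one is a covering \cite[Ch.~7]{ON}. The hyperboloid is simply connected, so $f$ is a diffeomorphism onto it.

Now let $H<0$. The universal cover of $\Sigma$ is geodesically complete and is parameterized by
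\[
\xi=(P\cos t,\,P\sin t,\,y),\qquad t\in\R,\quad y\in\R^{n-1},\quad P=\sqrt{a^2+|y|^2}.
\]
Take $\ell(s)=(\cos s,\sin s,1,0,\dots,0)$, and let $m$ be the unit vector of the $y_2$-axis. The function $s=t-\arccos(y_1/P)$ is smooth everywhere. It satisfies \eqref{s}, with $\rho=-P\sin(t-s)<0$. Theorem \ref{env} gives a complete solution whose cubic form vanishes nowhere.
\end{proof}

\section{THE VACUUM TZITZEICA SPACETIMES IN FOUR DIMENSIONS}

It remains to study $\Lambda>\Lambda_T$. For $n=4$ we first solve the algebraic equations and then impose the differential ones. The following lemma is the Lorentzian counterpart of the two Euclidean normal forms in \cite{Fox}.

\begin{lemma}\label{normal}
Let $n=4$ and $c>0$ in Lemma \ref{dich}. There is an orthonormal frame in which the only components of $C$ that can be nonzero are, up to permutation,
\begin{equation}\label{nf}
C_{001}=v,\qquad C_{111}=b,\qquad C_{122}=C_{133}=u,\qquad C_{222}=-C_{233}=\kappa .
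\end{equation}
Here $v>0$, $c=2v^2$, and
\begin{equation}\label{two}
(b,u,\kappa)=(v,\,0,\,v)\qquad\text{or}\qquad(b,u,\kappa)=\big(-\tfrac13v,\ \tfrac23v,\ \tfrac{\sqrt5}3v\big).
\end{equation}
\end{lemma}

\begin{proof}
Use the frame of case (b), and now write $v$ for the positive number $v_1$. Let $I,J,K\in\{2,3\}$ and put
\[
b=C_{111},\qquad w_I=C_{11I},\qquad U_{IJ}=C_{1IJ},\qquad u=\tfrac12\tr U,\qquad \hat T_{IJK}=C_{IJK}.
\]
By \eqref{min}, $S$ is a $2\times2$ matrix on the plane $\Pi$ spanned by $e_2,e_3$. By \eqref{tr}, $b=v-2u$ and $\tr\hat T_I=-w_I$. Thus
\[
\hat T_{IJK}=t_{IJK}-\tfrac14(w_I\delta_{JK}+w_J\delta_{IK}+w_K\delta_{IJ}),
\]
with $t$ symmetric and trace-free. After a rotation of $\Pi$ we have $t_{222}=-t_{233}=\kappa\geq0$ and $t_{223}=t_{333}=0$.

Identify vectors of $\Pi$ with complex numbers, so that $w=w_2+iw_3$. Represent the trace-free part of a symmetric matrix $B$ by $\hat B=\frac12(B_{22}-B_{33})+iB_{23}$, and put $\sigma=\hat S$ and $\mu=\hat U$. Direct substitution gives
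\begin{gather*}
Bw=\tfrac12(\tr B)\,w+\hat B\bar w,\qquad
B\cdot\hat T_2+i\,B\cdot\hat T_3=2\kappa\overline{\hat B}-\tfrac12(\tr B)\,w-\tfrac12\hat B\bar w,\\
\hat T_I\cdot\hat T_J=\big(2\kappa^2+\tfrac18|w|^2\big)\delta_{IJ}-\sum_Kt_{IJK}w_K+\tfrac12w_Iw_J .
\end{gather*}
The trace-free parts of the matrices $\sum_Kt_{IJK}w_K$, $w_Iw_J$, $S^2$ and $U^2$ are represented by $\kappa\bar w$, $w^2/2$, $\alpha\sigma$ and $2u\mu$ respectively.

The second equation of \eqref{min}, for $i=1$ and for $i=2,3$, becomes
\begin{gather}
\alpha(v+u)+2\re(\sigma\bar\mu)=0,\label{E1}\\
4\kappa\bar\sigma=\alpha w+\sigma\bar w .\label{E2}
\end{gather}
The $(1,I)$ components of \eqref{ij} are $bw_I+2(Uw)_I+U\cdot\hat T_I=0$, that is,
\begin{equation}\label{E3}
(v-u)w+\tfrac32\mu\bar w+2\kappa\bar\mu=0 .
\end{equation}
The $(I,J)$ components are $-2(S^2)_{IJ}+w_Iw_J+2(U^2)_{IJ}+\hat T_I\cdot\hat T_J=c\,\delta_{IJ}$. Their trace-free part is
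\begin{equation}\label{E4}
\kappa\bar w=-2\alpha\sigma+4u\mu+\tfrac34w^2 .
\end{equation}
By \eqref{11}, $c=v^2+b^2+2|w|^2+|U|^2$. Inserting this in the trace of the $(I,J)$ components and in \eqref{00}, we obtain
\begin{gather}
4\kappa^2=2v^2+2b^2+2|S|^2+\tfrac94|w|^2,\label{E5}\\
2u(2v-3u)=\alpha^2+|S|^2+2|w|^2+2|\mu|^2 .\label{E6}
\end{gather}
In particular,
\[
\kappa>\tfrac34|w|,\qquad 0\leq u\leq\tfrac23v .
\]

Multiply \eqref{E2} by $\sigma$ and \eqref{E3} by $\mu$, and take real parts. This gives
\[
\re(\alpha\sigma w)\geq(4\kappa-|w|)|\sigma|^2\geq0,\qquad
(v-u)\re(\mu w)\leq-\big(2\kappa-\tfrac32|w|\big)|\mu|^2\leq0 .
\]
Multiplying \eqref{E4} by $w$ and taking the real part now gives $\kappa|w|^2\leq\frac34|w|^3$. Hence $w=0$.

Then \eqref{E2} and \eqref{E3} give $\sigma=\mu=0$, and \eqref{E1} gives $\alpha=0$. So $S=0$, and \eqref{E6} leaves $u=0$ or $u=\frac23v$. The values of $\kappa$ and $c$ follow from \eqref{E5} and \eqref{00}.
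\end{proof}

\begin{theorem}\label{four}
For a four-dimensional vacuum Tzitzeica spacetime, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The cosmological constant is
\begin{equation}\label{main}
\Lambda=3\varepsilon\,\sqrt[5]{\left|\frac{K_f}{d_f^{\,6}}\right|}\,.
\end{equation}
The metric is locally de Sitter if $\varepsilon=1$ and locally anti-de Sitter if $\varepsilon=-1$. Near each point of an open dense set, $f$ is a piece of a quadric or an envelope \eqref{envelope}.
\item[(ii)] $\Lambda=0$, $\varepsilon=-1$, the metric is flat, and $f$ is locally a linear image of
\[
(x_1^2+x_2^2)\,x_3x_4x_5=1 .
\]
\end{enumerate}
All these hypersurfaces occur. If $\Lambda>0$ and $g$ is geodesically complete, $f$ is a diffeomorphism onto a linear image of the de Sitter hyperboloid.
\end{theorem}

\begin{proof}
If $c=0$, Theorems \ref{bound} and \ref{local} give (i). Let $c>0$. We show first that $C$ is parallel.

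Put $E_{mij}=D_{mikl}C_j{}^{kl}$. This tensor is symmetric in $m,i$ by \eqref{codazzi}. It is skew in $i,j$ by the covariant derivative of \eqref{alg}. A tensor with both properties vanishes. Together with the derivative of \eqref{apolar}, this gives
\begin{equation}\label{DC}
D_{mikl}\,C_j{}^{kl}=0,\qquad D_{mikl}\,g^{kl}=0 .
\end{equation}

Fix a point and the frame of Lemma \ref{normal}. Regard $D$ as a linear functional on the quartic polynomials in $x=e_0$, $y=e_1$, $z=e_2+ie_3$ and $\bar z$. By \eqref{DC} and \eqref{nf}, it vanishes on the quartics in the ideal generated by
\[
xy,\qquad -x^2+y^2+z\bar z,\qquad vx^2+by^2+uz\bar z,\qquad 2uyz+\kappa\bar z^2,\qquad 2uy\bar z+\kappa z^2 .
\]
Modulo this ideal,
\[
z\bar z\equiv-\frac{v+b}{v+u}\,y^2,\qquad x^2\equiv\frac{u-b}{v+u}\,y^2,\qquad z^2\equiv-\frac{2u}{\kappa}\,y\bar z,\qquad \bar z^2\equiv-\frac{2u}{\kappa}\,yz .
\]
Each of these substitutions raises the power of $y$. They reduce every quartic monomial to a multiple of a monomial with at most one factor $x$ and at most one factor among $z,\bar z$. Such a monomial is divisible by $xy$ or by $y^3$. In both cases of \eqref{two} we have $u\neq b$, so $y^3$ is congruent to a multiple of $x^2y$, and $x^2y\equiv0$. Thus the ideal contains all quartics, and $D=0$ at every point.

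Next we compute the curvature. The form \eqref{nf} is invariant under the reflection $e_0\mapsto-e_0$ and under the dihedral group of order six acting on $\Pi$. Under the group they generate, the spaces
\[
\R\,e_0\wedge e_1,\qquad e_0\wedge\Pi,\qquad e_1\wedge\Pi,\qquad \R\,e_2\wedge e_3
\]
are absolutely irreducible and pairwise inequivalent. By \eqref{gauss} and Schur's lemma, $R(e_i,e_j)=k_{ij}\,e_i\wedge e_j$, where
\[
k_{ij}=H+\frac{g(C_{e_i}e_j,C_{e_i}e_j)-g(C_{e_i}e_i,C_{e_j}e_j)}{g_{ii}\,g_{jj}} .
\]
Explicitly,
\begin{equation}\label{k}
k_{01}=H+v(v+b),\quad k_{0I}=H+uv,\quad k_{1I}=H+u(u-b),\quad k_{23}=H+2\kappa^2-u^2 .
\end{equation}

Since $\nabla C=0$, each $R(e_i,e_j)$, acting as a derivation, annihilates $C$. Up to sign, $(e_0\wedge e_2)\cdot C$ has the value $u+v\neq0$ on $(e_0,e_1,e_2)$, and $(e_2\wedge e_3)\cdot C$ has the value $3\kappa\neq0$ on $(e_2,e_2,e_3)$. Therefore
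\[
k_{02}=k_{23}=0 .
\]
In the first case of \eqref{two} we have $k_{23}-k_{02}=2v^2$, so this case is impossible. In the second case all the numbers \eqref{k} equal $H+\frac23v^2$, so they all vanish. Thus $g$ is flat, $\Lambda=0$, and $H=-\frac23v^2<0$.

There are now local coordinates in which $g$ is the Minkowski metric and $C$ has the constant components \eqref{nf}. These components are determined by $H$. Hence $f$ solves the linear system
\[
\partial_i\partial_jf=C_{ij}{}^k\,\partial_kf-Hg_{ij}f,
\]
whose coefficients depend only on $H$. A solution is determined by $f,\partial_0f,\dots,\partial_3f$ at one point, so any two solutions for which these vectors form a basis differ by a linear map. The hypersurface \eqref{flat}, dilated so as to have the given $H$, also has $c>0$. By what we have proved, it solves the same system in suitable coordinates. This gives (ii).

The cases exclude each other because $\Lambda_T\neq0$, and the examples were constructed in Sec.~3. If $\Lambda>0$ we are in case (i), and the last assertion follows from Theorem \ref{global}.
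\end{proof}

\section{DISCUSSION AND CONCLUSIONS}

The relation found in \cite{BC} on the de Sitter hyperboloid holds far beyond that example. In four dimensions, \emph{every} vacuum Tzitzeica spacetime with $\Lambda\neq0$ satisfies \eqref{main}. The sign of $\Lambda$ is the affine invariant $\varepsilon$, and its size is fixed by the Tzitzeica invariant. Constant curvature is a consequence of the field equations. In particular, no region of a Schwarzschild or Kerr spacetime of nonzero mass, with or without a cosmological constant, can be realized in this way.

In every dimension $n\geq4$ one has the sharp inequality
\[
\Lambda\geq\varepsilon\,\frac{(n-1)(n-2)}{2}\,\sqrt[n+1]{\left|\frac{K_f}{d_f^{\,n+2}}\right|}\,,
\]
together with the curvature estimate \eqref{stab} and the description of the equality case.

The restriction on the dimension is necessary. For $n=3$, apply the first construction of Sec.~3 to the algebra $\mathbb C\oplus\mathbb C$. It gives the flat hypersurface $(x_1^2+x_2^2)(x_3^2+x_4^2)=1$ of \cite{MR}, for which $\varepsilon=1$ and $\Lambda=0<\Lambda_T$. The proof fails in this dimension precisely at \eqref{n3}.

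The signature also matters. Our proof of constant curvature uses only \eqref{codazzi}--\eqref{alg}, and these equations hold with $H=0$ on improper affine hyperspheres. Therefore \emph{every four-dimensional affine hypersphere with Lorentzian Einstein Blaschke metric has constant curvature}. This statement is false in signature $(2,2)$. Consider the graph of
\[
x_1y_1+x_2y_2+y_1x_2^2+x_1^3 .
\]
The Hessian has determinant one, so the graph is an improper affine hypersphere and the Hessian is its Blaschke metric. The nonzero components of $C$ are $C_{x_1x_1x_1}$ and $C_{x_2x_2y_1}$. The inverse metric has $g^{x_1y_1}=1$ and $g^{x_1x_1}=g^{x_1x_2}=g^{x_2x_2}=g^{x_2y_1}=0$. Hence $\tr(C_XC_Y)=0$, while $R_{x_1x_2x_1x_2}\neq0$. The metric is Ricci-flat but not flat.

One question is left open. For $n\geq5$ we have not classified the solutions with $\Lambda>\Lambda_T$, and we do not know whether \eqref{flat} is the only one. By \eqref{stab}, any other solution would have bounded polynomial curvature invariants. Finally, these results are classical and geometric. They determine $\Lambda$ from the affine radius, and they do not predict the value of that radius.

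\begin{thebibliography}{99}

\bibitem{Weinberg} S. Weinberg, \emph{The cosmological constant problem}, Rev. Mod. Phys. 61 (1989), 1--23.

\bibitem{BC} W.-G. Boskoff and S. Capozziello, \emph{Recovering the cosmological constant from affine geometry}, arXiv:1908.02340.

\bibitem{BS} W. G. Boskoff and B. D. Suceav\u a, \emph{A natural representation of volumes yields a remarkable affine consequence}, arXiv:2601.14149.

\bibitem{Chen} B.-Y. Chen, \emph{Realization of Robertson--Walker spacetimes as affine hypersurfaces}, J. Phys. A 40 (2007), 4241--4250.

\bibitem{VLS} L. Vrancken, A.-M. Li and U. Simon, \emph{Affine spheres with constant affine sectional curvature}, Math. Z. 206 (1991), 651--658.

\bibitem{MR} M. A. Magid and P. J. Ryan, \emph{Affine 3-spheres with constant affine curvature}, Trans. Amer. Math. Soc. 330 (1992), 887--901.

\bibitem{KV} M. Kriele and L. Vrancken, \emph{Lorentzian affine hyperspheres with constant affine sectional curvature}, Trans. Amer. Math. Soc. 352 (2000), 1581--1599.

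\bibitem{V} L. Vrancken, \emph{The Magid--Ryan conjecture for equiaffine hyperspheres with constant sectional curvature}, J. Differential Geom. 54 (2000), 99--138.

\bibitem{DMV} F. Dillen, M. Magid and L. Vrancken, \emph{Affine hyperspheres with constant affine sectional curvature}, in: Geometry and Topology of Submanifolds X, World Scientific, 2000.

\bibitem{Li} C. Li, \emph{Locally homogeneous affine hyperspheres with constant sectional curvature}, Kodai Math. J. 39 (2016), 35--58.

\bibitem{Sch} C. Scharlach, \emph{Indefinite affine hyperspheres admitting a pointwise symmetry}, arXiv:math/0510531.

\bibitem{HLV} Z. Hu, H. Li and L. Vrancken, \emph{On four-dimensional Einstein affine hyperspheres}, Differential Geom. Appl. 50 (2017), 20--33.

\bibitem{Fox} D. J. F. Fox, \emph{Harmonic cubic homogeneous polynomials such that the norm-squared of the Hessian is a multiple of the Euclidean quadratic form}, arXiv:1905.00071.

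\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{RS} R. W. Richardson and P. J. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990), 409--429.

\bibitem{HOW} S. Hervik, M. Ortaggio and L. Wylleman, \emph{Minimal tensors and purely electric or magnetic spacetimes of arbitrary dimension}, Class. Quantum Grav. 30 (2013), 165014.

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge University Press, 1994.

\bibitem{Ferus} D. Ferus, \emph{On the completeness of nullity foliations}, Michigan Math. J. 18 (1971), 61--64.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\end{thebibliography}

\end{document}
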